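\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\bbV{\mathbb{V}}
\def\O{\mathcal{O}}
\def\hX{\widehat{X}}
\def\hZ{\widehat{Z}}

\title{The Hessian correspondence of hypersurfaces\\ of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Hessian variety of a hypersurface $\bbV(F)\subset\P^n$ of degree $d\geq 3$ is the closure of the set of Hessian matrices of $F$ at the points of $\bbV(F)$. Sendra-Arranz showed that it determines a generic hypersurface of degree $3$ or $4$, binary cubics excepted. We prove this in every degree, and also for generic forms of every Waring rank $k\geq n+2$. For $n\geq2$ we find all the forms that share their Hessian variety with an arbitrary smooth form $F$. Up to a scalar, $F$ is the only one if $d$ is even. If $d$ is odd, they are obtained by changing the signs of the direct summands of $F$. We prove the analogous statement for polar maps of every higher order, and we extend it to large classes of singular hypersurfaces.
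\end{abstract}

\section{Introduction}

By biduality, an irreducible hypersurface is determined by the set of its tangent hyperplanes, even if the points of contact are forgotten \cite{GKZ}. This paper is about the same question for polar quadrics and higher polars.

Let $V=\C^{n+1}$, $\P^n=\P(V)$ and $d\geq3$. (By the Lefschetz principle, the theorems below hold over every algebraically closed field of characteristic $0$.) We identify a form $F\in S^dV^*$ with its symmetric multilinear form, so that $F(x)=F(x^d)$, where an exponent denotes a repeated argument. For $2\leq r\leq d-1$ put
\[
P_F(x):=F(x^{d-r},-)\in S^rV^*.
\]
The coordinates of $P_F$ are, up to constants, the partial derivatives of order $r$. They define the \textsf{polar map} $g^r_F:\bbV(F)\dashrightarrow\P(S^rV^*)$. The closure of its image, with the reduced structure, is the \textsf{polar variety} $Z_r(F)$. For $r=2$ these are the \textsf{Hessian map} $h_F$ and the \textsf{Hessian variety}.

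The \textsf{Hessian correspondence} $H_{d,n}$, introduced by Sendra-Arranz \cite{SA}, is the rational map $F\mapsto Z_2(F)$ from $\P(S^dV^*)$ to the Hilbert scheme of $\P(S^2V^*)$. Let $\sigma_k\subseteq\P(S^dV^*)$ be the closure of the set of forms of Waring rank at most $k$. The same rule defines a rational map $H_{d,n,k}$ on $\sigma_k$.

It is proved in \cite{SA} that $H_{3,n}$ for $n\geq2$ and $H_{4,n}$ for $n\geq1$ are birational onto their images, and that $H_{3,1}$ has degree $2$. It is also proved there that, for $k\leq n+1$, the degree of $H_{d,n,k}$ is $1$ for $d$ even and $2^{k-1}$ for $d$ odd. The cases $d\geq5$ and $k>n+1$ are posed as open problems, and we know of no later work on them. Polar maps of higher order were studied in \cite{Lo,DGI}. Related problems ask to recover $F$ from the determinant of its Hessian matrix \cite{CO}, or from the span of its derivatives of a given order \cite{CG,W1,W2}. The latter problem meets ours for $r=d-1$, where $P_F$ is linear and its image is the span of the first derivatives. Direct sums appear as exceptions already in \cite{W1}.

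Our first result solves both open problems.

\begin{theorem*}[Theorem \ref{thm:bir}]
Let $d\geq3$, $n\geq1$ and $(d,n)\neq(3,1)$. Then $H_{d,n}$ is birational onto its image, and so is $H_{d,n,k}$ for every $k\geq n+2$.
\end{theorem*}

For $n\geq2$ no genericity is needed. A form that is not a cone has a unique finest decomposition $F=F_1+\cdots+F_s$ as a sum of forms in independent sets of variables. It is \textsf{indecomposable} if $s=1$. Put $\gamma=\gcd(d,r)$. We say that $F$ is \textsf{$r$--standard} if the following two statements hold.
\begin{enumerate}
\item[(A)] A nonzero $G\in S^dV^*$ satisfies $Z_r(G)=Z_r(F)$ if and only if it is proportional to $\lambda_1F_1+\cdots+\lambda_sF_s$ with $\lambda_i^{r/\gamma}=1$ for all $i$.
\item[(B)] The map $g^r_F$ has degree $\gamma^{s-1}$ onto its image.
\end{enumerate}
In (A) the form $G$ may be singular, reducible or nonreduced.

\begin{theorem*}[Theorem \ref{thm:smooth}]
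For $n\geq2$ and $2\leq r\leq d-1$, every smooth form is $r$--standard. In particular, the forms with the same Hessian variety as a smooth $F$ are the multiples of $F$ if $d$ is even, and the multiples of $F_1\pm\cdots\pm F_s$ if $d$ is odd.
\end{theorem*}

This fails for $n=1$ in every degree $d\geq4$ (Example \ref{ex:binary}). For singular hypersurfaces we prove the following.

\begin{theorem*}[Propositions \ref{prop:bound} and \ref{prop:finite}, Theorem \ref{thm:local}]
Let $n\geq2$ and let $F$ be irreducible. Only finitely many irreducible hypersurfaces of degree $d$ have polar variety $Z_r(F)$. If the dual variety of $\bbV(F)$ is a hypersurface, then:
\begin{enumerate}
\item for $r=2$ there are at most $2^n$ of them;
\item $F$ is $r$--standard if $s\geq2$, if $r\geq4$, or if $r=3$ and $n\geq3$.
\end{enumerate}
\end{theorem*}

The proofs in \cite{SA} for $d=3,4$ recover the linear space or the Veronese variety $h_F(\P^n)$ from $Z_2(F)$. We use instead a linear differential equation, which is satisfied by the point $x$ as a function of its polar. The product and the connection that appear in it are of a kind familiar from Hessian geometry and Frobenius manifolds \cite{Sh,Du}.

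Section \ref{sec:flat} derives this equation and the finiteness results. Section \ref{sec:local} treats the cases in which a local argument shows that the relevant solutions are linear. Section \ref{sec:smooth} studies the zeros of the solutions and settles the smooth case. Section \ref{sec:bir} deals with $H_{d,n}$ and $H_{d,n,k}$, including binary forms. The last section lists what remains open.

\section{Polar varieties and flat sections}\label{sec:flat}

In Sections \ref{sec:flat}--\ref{sec:smooth} we assume $n\geq2$. Let $X=\bbV(F)$ and $Z=Z_r(F)$, with affine cones $\hX$ and $\hZ$. We write
\[
Q=Q(x)=F(x^{d-2},-,-),\qquad \xi=Qx=F(x^{d-1},-),
\]
and we view $Q$ both as a bilinear form and as a map $V\to V^*$. Orthogonality always refers to $Q$. The tangent space of $\hX$ at a smooth point is $T_x=\ker\xi=x^\perp$. It contains $x$ and $\ker Q$.

We call $F$ \textsf{admissible} if it is irreducible and does not divide $\det Q$. For irreducible $F$, this means that the dual variety of $X$ is a hypersurface \cite[Chapter 1, \S5]{GKZ}. Smooth forms are admissible. Indeed, the map $x\mapsto\xi$ is then finite, so its differential $(d-1)Q$ is injective on $T_x$ for generic $x\in\hX$.

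Unless stated otherwise, $F$ is admissible. We put $\hX^\circ=\{x\in\hX:\det Q\neq0\}$. On this set, the radical of $Q|_{T_x}$ is $\C x$. We often use that a form of degree less than $d$ which vanishes on a nonempty open subset of $\hX$ is zero.

\subsection{The differential equation}

Let $U$ be a connected open subset of the smooth locus of $\hX$, in the analytic topology. A holomorphic map $y:U\to V$ is an \textsf{$r$--flat section} if
\begin{equation}\label{eq:flat}
F(x^{d-r},\partial_vy,-)=F(x^{d-r-1},v,y,-)\qquad\text{for all }x\in U,\ v\in T_x.
\end{equation}
These sections form a vector space, which contains the inclusion $x$. Inserting copies of $x$ in \eqref{eq:flat} shows that an $r$--flat section is $j$--flat for $2\leq j\leq r$.

For $x\in\hX^\circ$, define a commutative product on $V$, with unit $x$, by
\[
Q(a\circ b,c)=F(x^{d-3},a,b,c).
\]
On $\hX^\circ$, being $2$--flat means $\partial_vy=v\circ y$. Hence a $2$--flat section is determined by its value at one point of $\hX^\circ$. Taking $v=x$ shows that it is homogeneous of degree one. Since $\partial_vQ=(d-2)F(x^{d-3},v,-,-)$, any $2$--flat sections $y,z$ satisfy
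\begin{equation}\label{eq:rules}
\begin{gathered}
(\partial_vQ)y=(d-2)Q\,\partial_vy,\qquad \partial_v(Qy)=(d-1)Q\,\partial_vy,\\
\partial_v\bigl(Q(y,z)\bigr)=d\,Q(\partial_vy,z).
\end{gathered}
\end{equation}

A \textsf{transition} from $F$ to $G\in S^dV^*$ is a holomorphic map $y:U\to V$ such that $G(y(x))=0$ and $P_G(y(x))=P_F(x)$.

\begin{lemma}\label{lem:trans}
\begin{enumerate}
\item Let $Y$ be a component of $\bbV(G)$ that dominates $Z$ under $g_G^r$, and let $x\in\hX$ be generic. Every point of the fiber of $Y\dashrightarrow Z$ over $[P_F(x)]$ equals $[y(x)]$ for a transition $y$ defined near $x$.
\item Every transition is $r$--flat, is an immersion on $U\cap\hX^\circ$, and satisfies $F(x^{d-r},y^r)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\partial_vP_F=0$, inserting $x^{r-1}$ gives $Qv=0$. So $P_F$ is an immersion on $\hX^\circ$, and so is every transition. In particular $\dim\hZ=n$. Thus $P_G:\widehat Y\to\hZ$ is \'etale over a dense open set, and composing $P_F$ with its local inverses proves (1).

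Differentiating $P_G(y)=P_F(x)$ gives $G(y^{d-r-1},\partial_vy,-)=F(x^{d-r-1},v,-)$. Insert $y$ and use $P_G(y)=P_F(x)$ again. The result is \eqref{eq:flat}. Finally, $F(x^{d-r},y^r)=G(y)=0$.
\end{proof}

\subsection{Linear transitions}

The \textsf{center} of $F$ is
\[
C(F)=\{B\in\mathrm{End}(V):F(Ba,b,-)=F(a,Bb,-)\text{ for all }a,b\in V\}.
\]
We use the following result of Harrison \cite{Ha}, see also \cite{HLYZ}. If $F$ is not a cone, then $C(F)$ is a commutative algebra, and its complete sets of orthogonal idempotents correspond to the direct sum decompositions of $F$. The primitive idempotents $E_1,\ldots,E_s$ give the finest one, $F_i(x)=F(E_ix)$.

\begin{lemma}\label{lem:linear}
A linear map $x\mapsto Bx$ is a transition from $F$ to $G$ if and only if
\[
B=\mu\sum_i\varepsilon_iE_i,\qquad G=\mu^{r-d}\sum_i\varepsilon_i^{-d}F_i,
\]
where $\mu\neq0$ and $\varepsilon_i^r=1$. In particular, $B$ is scalar if $F$ is indecomposable.
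\end{lemma}
\begin{proof}
Such $B$ and $G$ satisfy $G(Bx)=F(x)$ and $P_G(Bx)=P_F(x)$. Conversely, let $B$ be a transition. The identity $P_G(Bx)=P_F(x)$ has degree less than $d$, so it holds on $V$. Since $F$ is not a cone, $B$ is invertible. The computation in Lemma \ref{lem:trans} is now valid for all $x,v\in V$, and it gives
\[
F(x^{d-2},Bv,w)=F(x^{d-3},v,Bx,w).
\]
The right side is symmetric in $v$ and $w$, so $B\in C(F)$. Hence
\[
G(Bx)=F(x^{d-r},(Bx)^r)=F(x^{d-1},B^rx).
\]
This form vanishes on $\hX$, so it equals $cF$ for some $c\in\C$. The multilinear form $F((B^r-c)a_1,a_2,\ldots,a_d)$ is symmetric and vanishes on the diagonal. Therefore $B^r=c$, and $c\neq0$. Thus $B$ is diagonalizable, and its spectral projections are idempotents of $C(F)$. Writing $c=\mu^r$ gives the formula for $B$, and $G(Bx)=cF(x)$ gives the one for $G$.
\end{proof}

\begin{proposition}\label{prop:standard}
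If all transitions from $F$, to any $G$, are linear, then $F$ is $r$--standard.
\end{proposition}
\begin{proof}
As $\varepsilon$ runs over the $r$--th roots of unity, $\varepsilon^{-d}$ runs over the $(r/\gamma)$--th roots of unity. So (A) follows from Lemmas \ref{lem:trans} and \ref{lem:linear}. In the latter we may take $\varepsilon_1=1$. Then $G=F$ exactly when $\mu^{d-r}=1$ and $\varepsilon_i^\gamma=1$ for all $i$. For generic $x$ this gives $\gamma^{s-1}$ distinct points $[Bx]$, which proves (B).
\end{proof}

\subsection{Finiteness and reconstruction}

\begin{proposition}\label{prop:bound}
We have $\sum_G\deg h_G\leq2^n$, where the sum runs over the irreducible $G\in\P(S^dV^*)$ with $Z_2(G)=Z_2(F)$.
\end{proposition}
\begin{proof}
For generic $x$, the tangent space of $\hZ$ at $Q(x)$ is the $n$--dimensional space of quadrics $\{\partial_vQ:v\in T_x\}$. Let $y$ be a transition. Since $Q(y,y)=0$, the rules \eqref{eq:rules} show that these quadrics vanish at $y(x)$. Their differentials there are $2(d-2)Q\,\partial_vy$, and these span a space of dimension $n$ because $y$ is an immersion. So $[y(x)]$ is a transversal intersection point of $n$ quadrics that do not depend on $G$. There are at most $2^n$ such points. Given finitely many distinct irreducible $G$, the fibers of the maps $h_G$ over a generic point of $Z$ are disjoint. Now apply Lemma \ref{lem:trans}(1).
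\end{proof}

By \cite[Lemma 2.4 and Theorem 2.6]{SA}, Fermat forms attain this bound.

\begin{remark}\label{rem:alg} \textsf{(Recovery of the fibers)}
The proof gives a way to compute all these $G$ from $Z=Z_2(F)$, for every $d\geq3$ and $n\geq2$.
\begin{enumerate}
\item Form the variety of pairs $([q],[y])$, where $[q]$ is a smooth point of $Z$ and the quadrics of $T_q\hZ$ meet transversally at $[y]$. It is \'etale over the smooth locus of $Z$, with fibers of at most $2^n$ points.
\item Project each of its irreducible components to $\P^n$ and take the closure.
\item Return those closures that are hypersurfaces of degree $d$ with Hessian variety $Z$.
\end{enumerate}
\end{remark}

Finiteness needs no hypothesis on the dual variety.

\begin{proposition}\label{prop:finite}
For any subvariety $Z\subset\P(S^rV^*)$, only finitely many irreducible $G\in\P(S^dV^*)$ satisfy $Z_r(G)=Z$.
\end{proposition}
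\begin{proof}
These $G$ form a constructible set. If it is infinite, it contains a nonconstant family $[G_t]$ parametrized by a smooth irreducible curve $S$. The irreducible variety $\{(t,y):G_t(y)=0\}$ dominates $S\times\hZ$. By generic smoothness, through a generic point of it there is an arc $(t,y(t))$ along which $P_{G_t}(y(t))$ is constant. Differentiate $G_t(y(t))=0$. Then differentiate $P_{G_t}(y(t))$ and insert $y^r$. We obtain
\[
\dot G(y)+d\,G(y^{d-1},\dot y)=0=\dot G(y)+(d-r)\,G(y^{d-1},\dot y).
\]
So $\dot G_t$ vanishes on $\bbV(G_t)$, and $\dot G_t\in\C G_t$. Hence $[G_t]$ is constant, a contradiction.
\end{proof}

\section{Local rigidity}\label{sec:local}

\subsection{Direct sums}

\begin{proposition}\label{prop:sum}
If $s\geq2$, every transition from $F$ is linear.
\end{proposition}
\begin{proof}
Write $V=V'\oplus V''$, $F=F'(x')+F''(x'')$ and $y=(y',y'')$. The form $Q$ and the product $\circ$ split accordingly. Shrink $U$ inside $\hX^\circ$ so that $F'=-F''$ has no zeros on it. The projections of $U$ to $V'$ and $V''$ are then submersions. Since $\partial_vy'=v'\circ y'$, locally $y'$ depends only on $x'$. It satisfies \eqref{eq:flat} for $F'$ on an open subset of $V'$, and in \emph{all} directions of $V'$. The same holds for $y''$. Thus $y$ extends to an open subset of $V$, where it satisfies \eqref{eq:flat} for all $v\in V$.

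Let $A$ be the Jacobian of this extension. Then $Av=v\circ y$, so $A$ is self-adjoint and $Ax=y$. Put $\Theta(u,v,w)=Q((\partial_uA)v,w)$. It suffices to prove $\Theta=0$. Differentiating $Q(Av,w)=F(x^{d-3},y,v,w)$ gives
\begin{align*}
\Theta(u,v,w)={}&(d-3)F(x^{d-4},y,u,v,w)\\
&+F(x^{d-3},Au,v,w)-(d-2)F(x^{d-3},u,Av,w),
\end{align*}
where the first term is absent if $d=3$. The left side is symmetric in $u,v$, because $A$ is a Jacobian. Hence $Au\circ v=u\circ Av$, and
\[
\Theta(u,v,w)=(d-3)\bigl(F(x^{d-4},y,u,v,w)-F(x^{d-3},Au,v,w)\bigr).
\]
So $\Theta$ is totally symmetric, and it vanishes if $r\geq3$.

Let $r=2$. On $U$ we have $Q(y',y')+Q(y'',y'')=0$. Hence
\[
c:=Q(y',y')/F'(x')=Q(y'',y'')/F''(x'').
\]
The differential of $c$ vanishes on $V''\cap T_x$, on $V'\cap T_x$ and, by homogeneity, on $x$. These span $T_x$, so $c$ is constant. Therefore $Q(y,y)=cF$ on an open subset of $V$. Differentiating as in \eqref{eq:rules} gives $y\circ y=cx$, that is, $A^2x=cx$. Thus $A^2v=A^2v\circ x=v\circ A^2x=cv$ for all $v$.

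If $c=0$, the rank of $A$ is at most $(n+1)/2<n$. This is impossible since $y|_U$ is an immersion. So $A$ is invertible. Differentiating $A^2=c$ gives $\Theta(u,Av,w)=-\Theta(u,v,Aw)$. By total symmetry,
\[
\Theta(Au,v,w)=-\Theta(u,Av,w)=\Theta(u,v,Aw)=-\Theta(Au,v,w).
\]
Hence $\Theta=0$.
\end{proof}

\subsection{Polar maps of order at least three}

\begin{lemma}\label{lem:beta}
Let $y$ be a $3$--flat section on $U\subset\hX^\circ$, and define $A:U\to\mathrm{End}(V)$ by $Aa=y\circ a$. There is a $V$--valued $1$--form $\beta$ on $U$ such that
\[
(\partial_vA)a=\xi(a)\,\beta(v)\qquad\text{for all }v\in T_x,\ a\in V.
\]
If $\beta=0$, then $y$ is linear. Moreover:
\begin{enumerate}
\item $Q(\beta(v),z)=0$ for every $3$--flat section $z$ on $U$;
\item $\beta=0$ if $n\geq3$;
\item $\beta=0$ if $y$ is $4$--flat.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\partial_vy=Av$. Differentiating $Q(Aa,b)=F(x^{d-3},y,a,b)$ and using \eqref{eq:flat} for $r=3$ gives
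\begin{equation}\label{eq:dA}
(\partial_vA)a=(d-2)(Av\circ a-v\circ Aa).
\end{equation}
For $a\in T_x$, the right side is skew in $v,a$. The left side is symmetric, by the equality of the mixed partial derivatives of $y$ on $U$. So $\partial_vA$ vanishes on $T_x=\ker\xi$, and this defines $\beta$. If $\beta=0$, then $A$ is constant and $y=Ax$ is linear.

(1) We have $Av\circ z=A(v\circ z)$, since both vectors pair with any $b$ to give $F(x^{d-4},v,y,z,b)$. Hence $Q(Av\circ a,z)=Q(v\circ Aa,z)$, and we apply \eqref{eq:dA}.

(2) Compare the mixed partial derivatives of $A$, use $\partial_w\xi=(d-1)Qw$, and evaluate at $a\in T_x$. This gives
\[
Q(w,a)\beta(v)=Q(v,a)\beta(w)\qquad\text{for all }v,w,a\in T_x.
\]
Given $v$, the space $T_x\cap v^\perp$ has dimension at least $n-1\geq2$. Choose $a\notin\C x$ in it, and $w\in T_x$ with $Q(w,a)\neq0$. Then $\beta(v)=0$.

(3) The tensor $\Psi(a,b,c)=F(x^{d-4},y,a,b,c)-F(x^{d-3},Aa,b,c)$ vanishes for $a\in T_x$. Take an arc $x(t)$ in $U$ whose velocity $v=\dot x$ satisfies $Q(v,v)\neq0$. Since $y$ is $4$--flat,
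\begin{align*}
\dot\Psi(a,b,c)={}&(d-3)\bigl(F(x^{d-4},Av,a,b,c)-F(x^{d-4},v,Aa,b,c)\bigr)\\
&-F(x^{d-3},\dot Aa,b,c).
\end{align*}
This vanishes for $a=v$. Differentiating $\Psi(\dot x,b,c)=0$ therefore gives $\Psi(\ddot x,b,c)=0$. As $\xi(\ddot x)=-(d-1)Q(v,v)\neq0$, we get $\Psi=0$. So $Aa\circ b$ is symmetric in $a,b$, and \eqref{eq:dA} vanishes.
\end{proof}

Lemmas \ref{lem:trans} and \ref{lem:beta}, with Propositions \ref{prop:standard} and \ref{prop:sum}, give the following theorem.

\begin{theorem}\label{thm:local}
An admissible form is $r$--standard if $s\geq2$, if $r\geq4$, or if $r=3$ and $n\geq3$.
\end{theorem}

\section{Smooth hypersurfaces}\label{sec:smooth}

In this section $F$ is smooth. Then $\hX$ is normal, and $P_F$ is finite because it vanishes only at the origin. The main task is to show that $g^r_F$ is birational when $F$ is indecomposable.

\subsection{Zeros of flat sections}

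\begin{lemma}\label{lem:key}
Let $D\subset\hX$ be an irreducible cone of codimension one. Let $z\not\equiv0$ be a $2$--flat section on an open set $U$ that meets $D$, and assume $z=0$ on $D\cap U$. Then, at generic points of $D$, the kernel of $Q$ is spanned by a fixed vector $e$, and
\[
F(e)\neq0,\qquad F(x+te)=F(e)\,t^d\quad\text{for all }x\in D,\ t\in\C.
\]
Moreover, $z$ vanishes to order one along $D$, with leading coefficient in $\C e$.
\end{lemma}
\begin{proof}
We work near a generic point $p$ of $D\cap U$. Choose coordinates $(t,u)=(t,u_1,\ldots,u_{n-1})$ on $\hX$ with $D=\{t=0\}$. Write $z=t^\rho w$, where $\rho\geq1$ and $w(p)\neq0$. The first rule of \eqref{eq:rules}, in the direction $t$, gives $Qw=0$ on $D$. In the direction $u_i$ it then gives, on $D$,
\[
(d-2)Q\,\partial_{u_i}w=(\partial_{u_i}Q)w=-Q\,\partial_{u_i}w.
\]
So $w$ and all $\partial_{u_i}w$ lie in $\ker Q$ along $D$. The finite map $x\mapsto\xi$ restricts to an immersion on $D$ near $p$. Hence $\ker Q\subseteq T_x$ meets $T_xD$ trivially, and it is a line transversal to $D$. It follows that $w|_D$ takes values in a fixed line $\C e$.

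Parametrize $D$ by $x_D(u)$ and fix $\nu\in V\setminus T_p$. We choose the coordinates anew, so that $\hX$ is parametrized by
\[
x(t,u)=x_D(u)+te+\tau(t,u)\nu,\qquad \tau(0,u)=0.
\]
Here $\tau\not\equiv0$, since $X$ is not a cone. After moving $p$, we may assume that $\tau$ is $t^m$ times a unit. Then $m$ is also the order at $t=0$ of the polynomial $F(x_D(u)+te)$, and $3\leq m\leq d$. It remains to prove $m=d$ and $\rho=1$.

Write a dot for $\partial_t$, and put $v_i=\partial_{u_i}x$. The derivatives of $F$ at $x(t,u)$ and at $x_D(u)+te$ agree modulo $t^m$. So $\xi(e)$ has order $m-1$ in $t$, and $Q(e,e)$ has order $m-2$. Moreover,
\[
\dot x=e+O(t^{m-1}),\qquad \dot v_i=O(t^{m-1}),\qquad Q(e,v_i)=\frac{\partial_{u_i}\xi(e)}{d-1}=O(t^{m-1}).
\]
Write $z=be+\sum a_iv_i+c\nu$. The function $b$ has order exactly $\rho$, and $a_i$ and $c$ have order at least $\rho$.

We claim that $c=O(t^{\rho+m-1})$. Suppose that $c$ has order $j$ with $1\leq j\leq\rho+m-2$. Then $\psi=Q(x,z)=b\,\xi(e)+c\,\xi(\nu)$ has order $j$, so $\dot\psi$ has order $j-1$. But $\dot\psi=d\,Q(\dot x,z)$ by \eqref{eq:rules}, and the estimates above show that this is $O(t^j)$. This contradiction proves the claim.

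Consequently,
\[
Q(e,z)=b\,Q(e,e)+O(t^{\rho+m-1}),\qquad Q(e,\dot z)=\dot b\,Q(e,e)+O(t^{\rho+m-2}).
\]
By \eqref{eq:rules}, $\partial_t(Q(e,z))=(d-1)Q(e,\dot z)$. Comparing the coefficients of $t^{\rho+m-3}$ gives $\rho+m-2=(d-1)\rho$, that is,
\[
m-2=(d-2)\rho.
\]
Since $m\leq d$, we conclude that $\rho=1$ and $m=d$.
\end{proof}

\subsection{Case $n\geq3$}

\begin{proposition}\label{prop:n3}
If $n\geq3$ and $F$ is smooth and indecomposable, then $g^r_F$ is birational onto its image.
\end{proposition}
\begin{proof}
Let $N$ be the normalization of $\hZ$, and let $\pi:\hX\to N$ be the finite map induced by $P_F$. Suppose that $\pi$ ramifies along a prime divisor $D$, which is necessarily a cone. Near a generic point of $D$ we can write $\pi(t,u)=(t^j,u)$ with $j\geq2$. For a primitive $j$--th root of unity $\zeta$, the map $x(\zeta t,u)$ is a transition from $F$ to $F$. So Lemma \ref{lem:key} applies to $z=x(\zeta t,u)-x(t,u)$.

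After rescaling $e$, choose linear coordinates with $e=(1,0,\ldots,0)$ and
\[
F=x_0^d+\sum_{i=2}^dx_0^{d-i}f_i(x_1,\ldots,x_n).
\]
The lemma says that $x_0$ and all the $f_i$ vanish on $D$. Hence $D=\{x_0=h=0\}$, where $h(x_1,\ldots,x_n)$ is an irreducible form dividing every $f_i$. Write $f_d=hg$. If $\deg h<d$, then $x_0,h,g$ have a common zero in $\P^n$, and $X$ is singular there. So $\deg h=d$ and $F=x_0^d+f_d$ is decomposable, a contradiction.

Thus $\pi$ is \'etale over the complement of a closed subset of codimension at least two, which we take to contain the vertex. Let $\Omega\subset\hX\setminus\{0\}$ be the preimage of this complement. The link of an isolated hypersurface singularity in $\C^{n+1}$ is $(n-2)$--connected \cite[Theorem 5.2]{Mi}. So the manifold $\hX\setminus\{0\}$ is simply connected, and so is $\Omega$. Therefore the finite \'etale cover $\Omega\times_N\Omega\to\Omega$ is trivial. It follows that every transition from $F$ to $F$ extends to a morphism $\Omega\to V$, and by normality to $\hX$. Being homogeneous of degree one, it is linear. By Lemma \ref{lem:linear} it is scalar, and Lemma \ref{lem:trans}(1) finishes the proof.
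\end{proof}

\subsection{Case $n=2$}

We use a theorem of Max Noether \cite[Theorem 2.1]{Hart}: on a smooth plane curve $X$ of degree $d\geq4$, the only line bundle of degree at most $d$ with three independent sections is $\O_X(1)$. Hence a morphism $\varphi:X\to\P^2$ with $\deg\varphi^*\O(1)\leq d$, whose image is not contained in a line, is the restriction of a projective transformation.

A \textsf{total flex} is a point at which the tangent line has contact of order $d$. A flat section that vanishes at $p\in\hX\setminus\{0\}$ vanishes along $\C p$ near $p$, by homogeneity. So Lemma \ref{lem:key} has the following consequence.
\begin{itemize}
\item[$(*)$] The germs of $2$--flat sections at $p$ that vanish at $p$ form a space of dimension at most one. If it is nonzero, then $[p]$ is a total flex.
\end{itemize}
Indeed, two independent germs would have a nonzero combination vanishing to order at least two along $\C p$.

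\begin{lemma}\label{lem:plane}
Let $n=2$ and let $F$ be smooth and indecomposable. A $3$--flat section $z$ with $\kappa(z)=0$ for a fixed nonzero $\kappa\in V^*$ is linear.
\end{lemma}
\begin{proof}
Let $A$ and $\beta$ be attached to $z$ by Lemma \ref{lem:beta}. Suppose that $\beta\neq0$, and shrink $U$ so that $\beta$ has no zeros. Then $z$ is not a constant multiple of $x$, so $S=\langle x,z\rangle$ has dimension two at every point. By Lemma \ref{lem:beta}(1), the values of $\beta$ span $S^\perp$.

The covector $\kappa A$ vanishes on $T_x$, so $\kappa A=f\xi$ for a function $f$. Differentiating and evaluating at $a\in T_x$ gives $fQ(v,a)=0$. Hence $\kappa A=0$, and then $\kappa(\beta(v))=0$. This says that $Q^{-1}\kappa$ lies in $S\cap\ker A$. Since $Ax=z\neq0$, this vector is proportional to $w=z-\alpha x$ for a function $\alpha$, and $Az=\alpha z$. So $A$ preserves $S$ and $S^\perp$. Therefore
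\[
\partial_v\operatorname{tr}A^j=j\,\xi(A^{j-1}\beta(v))=0\qquad\text{for all }j\geq1,
\]
and the eigenvalue $\alpha$ is constant.

Thus $w$ is flat and $Qw\in\C\kappa$. By \eqref{eq:rules}, $\partial_vw\in\C w$, so $w$ takes values in a fixed line $\C e$. Then $Q(x)e\in\C\kappa$ for all $x\in V$. In other words, $F(e,a,-)=0$ for all $a\in\ker\kappa$. If $\kappa(e)=0$, then $[e]$ is a singular point of $X$. Otherwise $V=\C e\oplus\ker\kappa$ decomposes $F$. Both are excluded.
\end{proof}

\begin{proposition}\label{prop:n2}
If $n=2$ and $F$ is smooth and indecomposable, then $g^r_F$ is birational onto its image.
\end{proposition}
\begin{proof}
For $d=3$ the map $P_F$ is linear and injective, so let $d\geq4$. Let $C$ be the normalization of $Z$, and suppose that the induced map $\pi:X\to C$ has degree $\delta\geq2$. In this proof all transitions go from $F$ to $F$. Since $P_F$ has no zeros on $\hX\setminus\{0\}$, every local isomorphism of $X$ over $C$ lifts to a transition: one takes any local lift and rescales it by a $(d-r)$--th root of a unit.

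\medskip\noindent\textsf{First case: $r\geq3$.}
Let $W$ be the span of the finitely many germs of transitions at a generic point. Its dimension is $2$ or $3$. We show that all elements of $W$ are linear. By Lemma \ref{lem:linear}, this contradicts $\delta\geq2$. If $\dim W=3$, the values of these sections span $V$, and Lemma \ref{lem:beta}(1) applies.

Let $\dim W=2$. Monodromy permutes the transitions and fixes $x$. Hence $W=\C x\oplus\C z$, where monodromy multiplies $z$ by $m$--th roots of unity for some $m$. The monomials of degree $m$ in the coordinates of $z$ are then rational functions on $\hX$. They are locally bounded because $P_F$ is finite, so they are forms of degree $m$. Thus $[z]$ defines a morphism $\varphi:X\to\P^2$ with $\deg\varphi^*\O(1)\leq d$. If its image lies in a line, Lemma \ref{lem:plane} applies. Otherwise Noether's theorem gives $z=fBx$ with $B\in\mathrm{GL}(V)$. The rational function $f^m$ on $X$ has no poles, so $f$ is constant and $z$ is linear.

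\medskip
From now on $r=2$, so $\delta\leq4$ by Proposition \ref{prop:bound}. The values of the transitions lie on the conic defined by $Q(x)$, which is smooth for generic $x$. So any three pairwise nonproportional transitions are linearly independent.

\medskip\noindent\textsf{Second case: $\delta=2$.}
By Noether's theorem, the covering involution is induced by some $B\in\mathrm{GL}(V)$. The ratio of $Q(Bx)$ to $Q(x)$ has no zeros or poles on $X$, so it is constant. Hence a multiple of $B$ is a nonscalar linear transition, against Lemma \ref{lem:linear}.

\medskip\noindent\textsf{Third case: $\delta=4$.}
The space of flat sections has dimension at most three. So there are nonzero constant multiples $y_1,\ldots,y_4$ of four pairwise nonproportional transitions with $y_1+y_2+y_3+y_4=0$. Put $w_1=y_2+y_3$, $w_2=y_1+y_3$ and $w_3=y_1+y_2$. These sections form a frame on an open subset of $\hX^\circ$. Since every $y_i$ is isotropic, $Q(w_i,w_j)=\frac12Q(y_4,y_4)=0$ for $i\neq j$. By \eqref{eq:rules}, $Q(\partial_vw_i,w_j)=0$ for $i\neq j$, so each $w_i$ takes values in a fixed line. Thus $Q(x)$ is diagonal in a fixed basis, on $\hX$ and hence on $V$. So $F$ is decomposable, a contradiction.

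\medskip\noindent\textsf{Fourth case: $\delta=3$.}
We first count the branch points of $\pi$. A ramification point $[p]$ of index $j$ gives $j$ independent transitions with value $p$ at $p$. By $(*)$, $j=2$ and $[p]$ is a total flex.

Conversely, every flex $[p]$ lies over a branch point. Otherwise there are transitions $y_1=x,y_2,y_3$ near $p$ whose values at $p$ give three distinct points of $X$. The matrix $M=(y_1,y_2,y_3)$ satisfies $(d-2)\,\partial_vM=Q^{-1}(\partial_vQ)M$ on $\hX^\circ$. By Liouville's formula, $(\det M)^{d-2}$ is a constant multiple of $\det Q$. So $\det M(p)=0$, and $(*)$ shows that $[p]$ is a total flex. The three points are collinear and isotropic for $Q(p)$, so $Q(p)$ vanishes on their line. This line is therefore $p^\perp$, the tangent at $[p]$. But the tangent at a total flex meets $X$ in one point only.

The Hessian curve meets $X$ with multiplicity $m-2$ at a point where the tangent has contact of order $m$. The divisor it cuts on $X$ is pulled back from $C$, since the determinant is a cubic form on $S^2V^*$. So on a ramified fiber $2[p]+[q]$ this divisor has multiplicities $d-2$ and $(d-2)/2$. Its total degree is $3d(d-2)$. Hence $\pi$ has exactly $2d$ branch points.

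Let $\ell:X\to(\P^2)^*$ be the morphism that sends a generic point to the line through the two other points of its fiber. Its image is not contained in a line, because the sides of a triangle are not concurrent. The Galois closure $\Gamma\to C$ of $\pi$ has group $S_3$, and it carries three maps $p_1,p_2,p_3:\Gamma\to X$ of degree two. The coordinates of $p_1\wedge p_2$ are sections of a line bundle of degree $4d$. They have exactly one common zero over each branch point, and no other. This zero is simple, since there $p_1$ and $p_2$ are locally $t\mapsto\pm t$. So $(\ell\circ p_3)^*\O(1)$ has degree $2d$, and $\ell^*\O(1)$ has degree $d$. By Noether's theorem, $\ell$ is an embedding.

Finally, take a ramified fiber $2[p]+[q]$, and a coordinate $t$ at $[p]$ in which $\pi$ is $t\mapsto t^2$. Then $t^2$ serves as a coordinate at $[q]$. In affine coordinates $(a,b)$ adapted to the total flex $[p]$, the curve is $(a(t),b(t))$, where $a$ has order $1$ and $b$ has order $d$. The chord through the points $t$ and $-t$ has equation $b=\lambda a+\mu$ with $\lambda,\mu=O(t^{d-1})$. As $d-1\geq3$, the derivatives of $\lambda$ and $\mu$ with respect to $t^2$ vanish at $0$. So $\ell$ is not an immersion at $[q]$, a contradiction.
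\end{proof}

\subsection{The fibers}

\begin{theorem}\label{thm:smooth}
Let $n\geq2$ and $2\leq r\leq d-1$. Every smooth form $F$ is $r$--standard. Moreover, $\deg Z_r(F)=d(d-r)^{n-1}/\gamma^{s-1}$.
\end{theorem}
\begin{proof}
The cycle $(g^r_F)_*[X]$ has degree $d(d-r)^{n-1}$ (compare \cite{Lo}), so the last assertion follows from (B). By Theorem \ref{thm:local} we may assume $s=1$. Then (B) holds by Propositions \ref{prop:n3} and \ref{prop:n2}. So $X\to Z$ is the normalization, and $\deg Z=d(d-r)^{n-1}$.

Suppose $Z_r(G)=Z$. Let $Y$ be a component of $\bbV(G)$ that dominates $Z$, with degree $\delta$. Intersect $Y$ with $n-1$ generic linear combinations of the partial derivatives of $G$ of order $r$. The intersection consists of $\delta\deg Z$ isolated points and of the base locus of these derivatives on $Y$. By B\'ezout's inequality \cite[Example 12.3.1]{Fu}, the number of its irreducible components is at most $(d-r)^{n-1}\deg Y\leq\deg Z$. Hence $\deg Y=d$, $\delta=1$, and the base locus is empty.

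Thus $g^r_G:Y\to Z$ is finite and birational. So $g_F^r=g_G^r\circ\varphi$ for a surjective morphism $\varphi:X\to Y$, and $\varphi^*\O(d-r)\simeq\O_X(d-r)$. This implies $\varphi^*\O(1)\simeq\O_X(1)$. Indeed, for $d=3$ we have $d-r=1$. For $n\geq3$ the Picard group of $X$ has no torsion, since $X$ is simply connected. For $n=2$ and $d\geq4$ we apply Noether's theorem.

So $\varphi$ is induced by a linear map $B$. The ratio of $P_G(Bx)$ to $P_F(x)$ has no zeros or poles on $X$, so a multiple of $B$ is a transition from $F$ to $G$. By Lemma \ref{lem:linear}, $G$ is proportional to $F$.
\end{proof}

\section{Hessian correspondence and Waring rank}\label{sec:bir}

\begin{theorem}\label{thm:bir}
Let $d\geq3$, $n\geq1$, $(d,n)\neq(3,1)$ and $k\geq n+2$. A generic $F\in\sigma_k$ is the only point of $\P(S^dV^*)$ with Hessian variety $Z_2(F)$. In particular, $H_{d,n,k}$ and $H_{d,n}$ are birational onto their images.
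\end{theorem}

The second assertion follows from the first, because the characteristic is zero and $\sigma_k=\P(S^dV^*)$ for large $k$. The varieties $\sigma_k$ are irreducible and increase with $k$. So it suffices to give finitely many Zariski open conditions that together imply uniqueness, each of which holds somewhere on $\sigma_{n+2}$.

\subsection{Case $n\geq2$}

\begin{proof}[Proof of Theorem \ref{thm:bir} for $n\geq2$]
By Theorem \ref{thm:smooth}, we can take as conditions that $F$ is smooth and that $\dim C(F)=1$. The Fermat form satisfies the first. For the second, let $F=\sum_{j=0}^{n+1}l_j^d$, where $l_j=x_j$ for $j\leq n$ and $l_{n+1}=-(x_0+\cdots+x_n)$. An endomorphism $B$ lies in $C(F)$ if and only if
\[
\sum_jl_j^{d-2}\otimes\omega_j=0,\qquad\text{where }\omega_j=l_j\wedge B^*l_j.
\]
For $d\geq4$ the powers $l_j^{d-2}$ are independent, so every $\omega_j$ vanishes. For $d=3$ the $\omega_j$ are all equal. This $2$--form is divisible by $l_0$, $l_1$ and $l_2$, so it vanishes too. Hence every $l_j$ is an eigenvector of $B^*$, and $B$ is scalar.
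\end{proof}

\subsection{Case $n=1$}

Let $F$ be a binary form with distinct roots $p_1,\ldots,p_d\in\P^1$. The quadric $h_F(p_i)$ has $p_i$ as a simple root. Call its other root $q_i$. Then $Z_2(F)$ is the set of unordered pairs $\{p_i,q_i\}$. Let $\tau(F)$ be the form with roots $q_1,\ldots,q_d$. The map $\tau$ is $\mathrm{PGL}(2)$--equivariant, and it is regular on the forms with distinct roots.

Put $t=x_0/x_1$ and $f(t)=F(t,1)$. Up to a scalar, the quadric at a finite root $p$ is $2(d-1)f'(p)(t-p)+f''(p)(t-p)^2$. Hence
\begin{equation}\label{eq:q}
q_i=p_i-2(d-1)\frac{f'(p_i)}{f''(p_i)}.
\end{equation}
Let $N_i\in\mathrm{End}(V)$ act by $1$ on the line $p_i$ and by $-1$ on the line $q_i$.

\begin{lemma}\label{lem:sum}
We have $N_1+\cdots+N_d=0$.
\end{lemma}
\begin{proof}
Choose the coordinate so that all the $p_i$ and $q_i$ are finite, and put $c_i=1/(p_i-q_i)$. Then
\[
N_i=\begin{pmatrix}2p_ic_i-1&2p_i-2p_i^2c_i\\ 2c_i&1-2p_ic_i\end{pmatrix},\qquad (d-1)c_i=\sum_{j\neq i}\frac1{p_i-p_j},
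\]
the second equality by \eqref{eq:q}. Grouping the terms $(i,j)$ and $(j,i)$ gives $\sum c_i=0$, $\sum p_ic_i=d/2$ and $\sum p_i^2c_i=\sum p_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bir} for $n=1$]
Here $d\geq4$. Consider the following open conditions on a form $F$ with distinct roots.
\begin{enumerate}
\item[(i)] The $d$ pairs $\{p_i,q_i\}$ are distinct, and $\sum_{i\in I}N_i\neq0$ for every nonempty proper subset $I$ of $\{1,\ldots,d\}$.
\item[(ii)] The form $\tau(F)$ has distinct roots, and $\tau^2(F)\neq F$.
\end{enumerate}
Assume both, and let $Z_2(G)=Z_2(F)$. This set has $d$ points, so $G$ has $d$ distinct roots. The ordered pairs of $G$ are therefore $(q_i,p_i)$ for $i$ in some set $I$, and $(p_i,q_i)$ for $i\notin I$. Lemma \ref{lem:sum}, applied to $F$ and to $G$, gives $\sum_{i\in I}N_i=0$. By (i), $I$ is empty or everything. In the second case $G=\tau(F)$ and $\tau(G)=F$, which contradicts (ii). So $G=F$.

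For (i), take $F_0=x_0^{d-1}x_1-x_1^d$. It lies in $\sigma_3$ because $x_0^{d-1}x_1\in\sigma_2$. Its ordered pairs are $(\infty,0)$ and, by \eqref{eq:q}, the pairs $(\zeta,\kappa\zeta)$, where $\zeta^{d-1}=1$ and $\kappa=-d/(d-2)$. They are distinct as unordered pairs. The upper left entry of $N_i$ is $1$ for the first pair, and $(1+\kappa)/(1-\kappa)=-1/(d-1)$ for each of the other $d-1$. So no nonempty proper subsum vanishes.

For (ii), consider $f=t^d-1+\epsilon t^2$. Modulo $\epsilon^2$, formula \eqref{eq:q} gives, for $\zeta^d=1$,
\[
p=\zeta-\frac{\epsilon}{d}\zeta^3,\qquad -q=\zeta-\frac{\mu\epsilon}{d}\zeta^3,\qquad\text{where }\mu=1-\frac{4(d-2)}{d-1}.
\]
Let $\theta$ be $\tau$ followed by the substitution $t\mapsto-t$. Then $\theta$ fixes $x_0^d-x_1^d$, and its differential there has the eigenvalue $\mu<-1$. By equivariance $\tau^2=\theta^2$. So the differential of $\tau^2$ at this fixed point is not the identity. The powers $l^d$ of linear forms span $S^dV^*$. Hence, for some $l$, the map $\tau^2$ is not the identity on the line $x_0^d-x_1^d+\epsilon l^d$. A generic point of this line lies in $\sigma_3$ and satisfies (ii).
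\end{proof}

\begin{example}\label{ex:binary}
Let $d\geq4$. The involution $t\mapsto\kappa/t$ permutes the unordered pairs of $F_0$, and it sends the roots of $F_0$ to those of $\tau(F_0)$. So the forms
\[
x_1(x_0^{d-1}-x_1^{d-1})\qquad\text{and}\qquad x_0(x_0^{d-1}-\kappa^{d-1}x_1^{d-1})
\]
have the same Hessian variety. Both are smooth. They are indecomposable, since their three second derivatives are independent. Thus the hypothesis $n\geq2$ in Theorem \ref{thm:smooth} is necessary.
\end{example}

\section{Conclusions}

Together with \cite[Theorem 2.6 and Corollary 2.7]{SA}, Theorem \ref{thm:bir} gives the degree of $H_{d,n,k}$ for all $d\geq3$, $n\geq1$ and $k\geq2$. For $n\geq2$, Theorem \ref{thm:smooth} gives the whole fiber through every smooth hypersurface, for the Hessian variety and for all higher polar varieties.

We have not decided whether (A) holds for every irreducible form that is not a cone. Two cases remain. The first is that of forms whose dual variety is not a hypersurface. The second is that of singular indecomposable forms with $r=2$ or $(r,n)=(3,2)$. For these we have only the finiteness of Proposition \ref{prop:finite} and, when $r=2$ and $F$ is admissible, the bound of Proposition \ref{prop:bound}.

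\end{document}
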